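\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{{\mathcal{B}}}
\newcommand{\fp}{\mathop{\check{\ast}}\nolimits}

\begin{document}

\title{Boca's Theorem by absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Boca's Theorem, in the general form due to Davidson and Kakariadis,
using one Stinespring dilation for each algebra.
An absorbing representation of the common subalgebra replaces the recursive
construction over reduced words.
\end{abstract}

\maketitle

\section{Introduction}

Representations of C*-algebras that agree on a common subalgebra combine, by
definition, into a representation of the amalgamated free product.
It is much less obvious that completely positive maps combine in the same way.
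The purpose of this note is to give a short proof that they do.

Free products of states go back to Avitzour \cite{Avi82}.
Boca \cite{Boc91} treated unital completely positive (ucp) maps, assuming that
there are conditional expectations onto the common subalgebra.
Davidson and Kakariadis \cite{DK19} showed that an extension exists without
expectations, and that Boca's formula for it can be retained on any subfamily
where expectations are given.
We prove their theorems in full generality.

Let $\{A_i\}_{i\in I}$ be a non-empty family of unital C*-algebras, of any
cardinality, each containing the C*-algebra $B$ as a unital subalgebra.
The full amalgamated free product $\fp_B A_i$ is generated by the ranges of
unital $*$-homomorphisms $\varphi_i : A_i \to \fp_B A_i$ that agree on $B$.
Its universal property says that if $\pi_i : A_i \to \B(K)$ are unital
$*$-representations that agree on $B$, then $\pi_i = \pi\varphi_i$ for a single
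$*$-representation $\pi$ of $\fp_B A_i$.
As usual we write $a$ for $\varphi_i(a)$ and $\Phi|_{A_i}$ for $\Phi\varphi_i$.
The $\varphi_i$ are injective by a theorem of Blackadar \cite{Bla78}, but we will
not use this.

Given ucp maps $\Phi_i : A_i \to \B(H)$ that agree on $B$, we seek a ucp map
$\Phi$ on $\fp_B A_i$ that extends them all.
Suppose in addition that their restriction to $B$ is a $*$-representation, and
that $E_j : A_j \to B$ is a conditional expectation for each $j$ in a subset $J$
of $I$.
Call $a_n \cdots a_1$ a \emph{reduced product} if $n \ge 1$ and
$a_k \in \ker E_{j_k}$, where $j_1, \dots, j_n \in J$ and $j_k \ne j_{k+1}$ for
$k<n$.
In this situation we also want Boca's formula
\begin{equation}\label{eq:boca}
\Phi(a_n \cdots a_1) = \Phi_{j_n}(a_n) \cdots \Phi_{j_1}(a_1)
\end{equation}
for all reduced products.

For $J = I$, Boca takes \eqref{eq:boca} as a definition and proves complete
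positivity through matrix inequalities \cite{Boc91}; he constructs a dilation in
\cite{Boc93}.
Davidson and Kakariadis dilate the $\Phi_i$ to $*$-representations that agree on
$B$, apply the universal property, and compress.
The obstacle is that dilating $\Phi_i$ creates a new space on which the other
algebras do not act.
Making them act there requires further dilations, which create further spaces.
The result is a recursion with one extension and one dilation for every reduced
word in $I$ of length at least two \cite[Lemmas 2.1 and 3.3]{DK19}.
This method descends from work of Armstrong, Dykema, Exel and Li \cite{ADEL04} and
of Davidson, Fuller and Kakariadis \cite{DFK17}.
Dor-On and Salomon \cite[Section 4]{DS18} use related dilations to prove a joint
extension theorem for operator algebras.

Our plan is to reserve room for the new spaces before creating them.
We fix a representation $\lambda$ of $B$, on a space $L$, which absorbs every
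representation of $B$ up to a given dimension (Lemma~\ref{L:absorb}).
We extend $\lambda$ to a ucp map $\Lambda_i$ on $A_i$, and dilate
$\Phi_i \oplus \Lambda_i$ rather than $\Phi_i$.
The spaces created by the other algebras can then be absorbed into $L$, which
already lies in the space where $A_i$ acts.
So no second round of dilations is needed (Theorem~\ref{T:ext}).
The choice $\Lambda_j = \lambda E_j$ gives \eqref{eq:boca}
(Theorem~\ref{T:boca}).

Several ideas are taken from \cite{DK19}: the scheme of dilating and compressing,
the use of uniqueness of the minimal dilation on $B$, the extension of a
representation of $B$ by composing with $E_j$, and the verification of
\eqref{eq:boca} one letter at a time.
The absorption lemma is folklore, a form of the Eilenberg swindle, and absorbing
representations of a deeper kind are an established tool in the KK-theory of
amalgamated free products; see Thomsen \cite{Tho03}.
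What we add is the observation that one dilation of each
$\Phi_i \oplus \Lambda_i$ yields both the extension and Boca's formula.

\section{Preliminaries}

All representations are unital $*$-representations, and $[\,\cdot\,]$ denotes
closed linear span.
A \emph{$B$-space} is a Hilbert space equipped with a representation of $B$.
An \emph{isomorphism} of $B$-spaces is a unitary that intertwines the
representations.
A closed invariant subspace of a $B$-space is a $B$-space, and so is its
orthogonal complement.
A conditional expectation onto $B$ is a ucp map into $B$ that fixes $B$ pointwise.

We use Stinespring's Theorem in the following form
\cite[Theorem 4.1 and Proposition 4.2]{Pau02}.
If $C$ is a unital C*-algebra and $\Psi : C \to \B(N)$ is ucp, then there is a
representation $\sigma$ of $C$ on a Hilbert space $N' \supset N$ such that
\[
\Psi = P_N \sigma(\cdot)|_N \quad\text{and}\quad N' = [\sigma(C)N].
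\]
This \emph{minimal dilation} is unique up to an intertwining unitary that fixes
$N$ pointwise.

Dimension means the cardinality of an orthonormal basis.
Recall that if $\kappa$ is an infinite cardinal, then
$\kappa + \kappa = \kappa \cdot \kappa = \kappa$, and the closed span of at most
$\kappa$ vectors has dimension at most $\kappa$.
We write $S(B)$ for the set of states of $B$.

\begin{lem}\label{L:absorb}
Let $\kappa$ be an infinite cardinal with $|B|, |S(B)| \le \kappa$.
There is a representation $\lambda : B \to \B(L)$ with $\dim L \le \kappa$ such
that
\begin{enumerate}
\item[(i)] $L \oplus Y \cong L$ for every $B$-space $Y$ with $\dim Y \le \kappa$;
\item[(ii)] $\lambda$ extends to a ucp map $A_i \to \B(L)$ for every $i \in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_f$ be the GNS space of $f \in S(B)$, and take $\kappa$ copies of each:
\[
L = \bigoplus_{f \in S(B)} L_f^{(\kappa)} .
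\]
Since $\dim L_f \le \kappa$, we have $\dim L \le \kappa$.

(i) Write $Y$ as an orthogonal sum of non-zero cyclic subspaces.
There are at most $\kappa$ of them, and each is isomorphic to some $L_f$.
Adding them to $L$ leaves exactly $\kappa$ copies of every $L_f$.

(ii) By the Hahn--Banach Theorem, $f \in S(B)$ extends to a state of $A_i$.
In the GNS representation of that state, the $B$-space generated by the cyclic
vector is a copy of $L_f$.
Compression to it is a ucp map $A_i \to \B(L_f)$ that extends the action of $B$.
Now take the direct sum of these maps over all summands of $L$.
\end{proof}

Part (ii) is an elementary case of Arveson's extension theorem, and the argument
for it is standard; compare \cite[Lemma 2.1]{ADEL04}.

\section{Extensions of ucp maps}

We begin with the existence of an extension.
This is \cite[Theorem 3.2]{DK19}, which contains \cite[Theorem 3.1]{DK19}.

\begin{thm}\label{T:ext}
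Suppose that $B$ is a unital C*-subalgebra of each of the unital C*-algebras
$A_i$, $i \in I$, and that the ucp maps $\Phi_i : A_i \to \B(H)$ all have the same
restriction $\Phi_0$ to $B$.
Then some ucp map $\Phi : \fp_B A_i \to \B(H)$ satisfies $\Phi|_{A_i} = \Phi_i$
for every $i \in I$.
\end{thm}

\begin{proof}
Let $\kappa$ be an infinite cardinal that bounds the cardinalities of $I$, $H$,
$S(B)$ and all the $A_i$.
Take $\lambda$ and $L$ from Lemma~\ref{L:absorb}, and let
$\Lambda_i : A_i \to \B(L)$ be any ucp extensions of $\lambda$.
Let $\sigma_i : A_i \to \B(K_i)$ be the minimal dilation of
\[
\Phi_i \oplus \Lambda_i : A_i \to \B(H \oplus L).
\]
Then $K_i = [\sigma_i(A_i)(H \oplus L)]$ has dimension at most
$\kappa \cdot \kappa = \kappa$.
We regard it as a $B$-space through $\sigma_i|_B$.

Let $M \supset H$ be the $B$-space of the minimal dilation of $\Phi_0$.
The $B$-spaces $M \oplus L$ and $[\sigma_i(B)(H \oplus L)] \subset K_i$ are both
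minimal dilations of $\Phi_0 \oplus \lambda$.
By uniqueness we may identify them, keeping $H \oplus L$ fixed.
Writing $X_i$ for the orthogonal complement, we obtain a decomposition into
$B$-spaces
\[
K_i = M \oplus L \oplus X_i .
\]

Now form the $B$-spaces
\[
K = M \oplus L \oplus \bigoplus_{k \in I} X_k
\quad\text{and}\quad
Y_i = \bigoplus_{k \ne i} X_k \subset K .
\]
Since $\dim Y_i \le \kappa$, Lemma~\ref{L:absorb} gives an isomorphism of
$L \oplus Y_i$ onto $L$.
Extending it by the identity on $M \oplus X_i$, we get an isomorphism of
$B$-spaces
\[
U_i : K = M \oplus (L \oplus Y_i) \oplus X_i
\longrightarrow M \oplus L \oplus X_i = K_i .
\]
Each representation $U_i^* \sigma_i(\cdot) U_i$ of $A_i$ therefore restricts to
the given action of $B$ on $K$.
So these representations combine into a representation $\pi$ of $\fp_B A_i$ on
$K$.
The map $\Phi = P_H \pi(\cdot)|_H$ is ucp.
As $U_i$ fixes $H \subset M$ pointwise, for $a \in A_i$ we have
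\[
\Phi(a) = P_H U_i^* \sigma_i(a) U_i|_H = P_H \sigma_i(a)|_H = \Phi_i(a) .
\qedhere
\]
\end{proof}

The extensions $\Lambda_i$ were arbitrary, and an expectation provides a natural
one.
With that choice the same map $\Phi$ satisfies Boca's formula, which gives
\cite[Theorem 3.4]{DK19}.

\begin{thm}\label{T:boca}
In the setting of Theorem~\ref{T:ext}, assume that $\Phi_0$ is a
$*$-representation.
Let $J \subset I$, and let $E_j : A_j \to B$ be a conditional expectation for each
$j \in J$.
Then the common ucp extension $\Phi$ of $\{\Phi_i\}_{i \in I}$ can be chosen so
that \eqref{eq:boca} holds for every reduced product.
\end{thm}

\begin{proof}
Take $\Lambda_j = \lambda E_j$ for $j \in J$ in the preceding proof.
Since $\Phi_0$ is its own minimal dilation, $M = H$ and
$K_j = H \oplus L \oplus X_j$.

Let $j \in J$, $a \in \ker E_j$ and $h \in H$.
The unitary $U_j$ maps $h + Y_j$ into $h + L$.
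The compression of $\sigma_j(a)$ to $H \oplus L$ is $\Phi_j(a) \oplus 0$, so
$\sigma_j(a)$ maps $h + L$ into $\Phi_j(a)h + X_j$.
Finally, $U_j^*$ fixes $H \oplus X_j$ pointwise.
Hence
\begin{equation}\label{eq:step}
\pi(a)(h + Y_j) \subset \Phi_j(a)h + X_j .
\end{equation}

Let $a_n \cdots a_1$ be a reduced product.
We have $h \in h + Y_{j_1}$, and $X_{j_k} \subset Y_{j_{k+1}}$ because
$j_k \ne j_{k+1}$.
Applying \eqref{eq:step} to $a_1, \dots, a_n$ in turn gives
\[
\pi(a_n \cdots a_1)h \in \Phi_{j_n}(a_n) \cdots \Phi_{j_1}(a_1)h + X_{j_n} .
\]
Since $X_{j_n}$ is orthogonal to $H$, projecting onto $H$ proves \eqref{eq:boca}.
\end{proof}

When $J = I$, the reduced products together with $B$ span a dense subspace of
$\fp_B A_i$.
Indeed, $A_i = B + \ker E_i$ and $\ker E_i$ is a $B$-bimodule, so this span
contains $1$ and is invariant under left multiplication by every $A_i$.
Thus $\Phi$ does not depend on the choices of $\kappa$ and $U_i$, and it is the
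map of \cite[Theorem 3.1]{Boc91}.
In particular, its range lies in the C*-algebra generated by the ranges of the
$\Phi_i$.

The space $K$ is large and, unlike the one in \cite{DK19}, is not graded by words.
The minimal dilation of $\Phi$ is recovered by restricting $\pi$ to
$[\pi(\fp_B A_i)H]$.

\end{document}
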